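\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}
\newtheorem{problem}[definition]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\out}{\operatorname{out}}

\begin{document}
\title{\bf\Large Iterated suspensions strictly decrease Tur\'an densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $r$-suspension $\hat F^r$ of an $s$-uniform hypergraph $F$ is obtained by adding the same $r-s$ new vertices to every edge. Averaging over links gives $\pi(\hat F^r)\le\pi(F)$. We prove that $\pi(\hat F^{2s-1})<\pi(F)$ for every $F$ of positive Tur\'an density, which answers a question of Hou, Liu, Zhang, Zhao, and Zhu. The result holds for all forbidden families, with a gap that depends only on $s$ and on the distance of the density from $0$ and $1$. For families, the value $2s-1$ is best possible for every $s$. We also show that one new vertex is enough whenever $F$ has a stability theorem. The case of the expanded triangle is the key step of the odd hypergraph Mantel theorem.
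\end{abstract}

\section{Introduction}\label{SEC:Introduction}

An \emph{$s$-graph} is a set of $s$-element subsets, called edges, of a finite vertex set. We write $|G|$ for the number of edges of $G$ and $v(G)$ for its number of vertices. For a nonempty family $\cF$ of $s$-graphs, $\mathrm{ex}(n,\cF)$ is the largest size of an $n$-vertex $s$-graph that is \emph{$\cF$-free}, meaning that it has no subgraph isomorphic to a member of $\cF$. The ratio $\mathrm{ex}(n,\cF)/\binom ns$ does not increase with $n$, and its limit $\pi(\cF)<1$ is the \emph{Tur\'an density} of $\cF$. Few Tur\'an densities are known for $s\ge3$; see the survey~\cite{Kee11}.

This paper concerns the most basic way to compare Tur\'an problems of different uniformities. For $r\ge s$, the \emph{$r$-suspension} of an $s$-graph $F$ is $\hat F^r\coloneqq\{C\cup e\colon e\in F\}$, where $C$ is a set of $r-s$ new vertices. We put $\hat\cF^r\coloneqq\{\hat F^r\colon F\in\cF\}$. Averaging over links shows that
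\begin{align}\label{equ:monotone}
\pi(\cF)\ge\pi(\hat\cF^{s+1})\ge\pi(\hat\cF^{s+2})\ge\cdots
\end{align}
(see, for example, \cite{JL14,HLZZZ25}). Suspensions of complete hypergraphs are the daisies of Bollob\'as--Leader--Malvenuto~\cite{BLM11}. Ellis--Ivan--Leader~\cite{EIL24} showed that the limit of~\eqref{equ:monotone} can be positive, and Pikhurko--Yang--Zhu~\cite{PYZ26} studied the rate of decay in cases where it is zero.

Much less is known about when the inequalities in~\eqref{equ:monotone} are strict. Let $\mathbb T_{2k}$ be the expanded triangle, whose edges are the pairwise unions of three disjoint $k$-sets. Frankl~\cite{Fra90} proved that $\pi(\mathbb T_{2k})=1/2$. Hou--Liu--Zhang--Zhao--Zhu~\cite{HLZZZ25} proved that $\pi(\hat{\mathbb T}_{2k}^{2k+1})<1/2$. They deduced that every three-edge hypergraph of odd uniformity has Tur\'an density below $1/2$, as asked by Keevash~\cite{Kee05}. For graphs, Hou--Hou--Liu--Zeng--Zhang~\cite{HHLZZ26} proved that $\pi(\hat K_{q+1}^3)\le1-1/q-1/(12q^2)$. Both arguments start from a description of the near-extremal $F$-free hypergraphs, and for a general $F$ no such description is available.

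In~\cite[Problem~4.2]{HLZZZ25} it is asked (i) which $s$-graphs $F$ satisfy $\pi(\hat F^{s+1})<\pi(F)$, and (ii) whether every $F$ satisfies $\pi(\hat F^r)<\pi(F)$ for some $r$. Of course one has to assume that $\pi(F)>0$. Our main result answers (ii), with a value of $r$ that depends only on $s$.

\begin{theorem}\label{THM:main}
For every integer $s\ge2$ and every real $0<\rho\le1/2$ there exists $\varepsilon>0$ such that every family $\cF$ of $s$-graphs with $\rho\le\pi(\cF)\le1-\rho$ satisfies
\[
\pi(\hat\cF^{2s-1})\le\pi(\cF)-\varepsilon .
\]
In particular, $\pi(\hat F^{2s-1})<\pi(F)$ for every $s$-graph $F$ with $\pi(F)>0$.
\end{theorem}

If $\pi(F)>0$, then $F$ is not $s$-partite, by a theorem of Erd\H os~\cite{Erd64}. Hence $\hat F^r$ is not $r$-partite, and $\pi(\hat F^r)>0$. Theorem~\ref{THM:main} therefore gives $\pi(\hat F^{2r-1})<\pi(\hat F^r)$ for all $r\ge s$. So the sequence $\pi(\hat F^r)$ never reaches its limit.

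Fewer new vertices suffice when the near-extremal hypergraphs have short approximate descriptions. We say that $\cF$ is \emph{$d$-compressible} if for every $\eta>0$ there are $\delta>0$ and collections $\mathcal C_n$ of $s$-graphs on $[n]$, with $\log|\mathcal C_n|=o(n^{d+1})$, such that the following holds for large $n$. Every $\cF$-free $s$-graph $G$ on $[n]$ with $|G|\ge(\pi(\cF)-\delta)\binom ns$ satisfies $|G\triangle G'|\le\eta n^s$ for some $G'\in\mathcal C_n$.

\begin{theorem}\label{THM:compressible}
Let $1\le d\le s-1$. Suppose that $\cF$ is a $d$-compressible family of $s$-graphs with $\pi(\cF)>0$. Then $\pi(\hat\cF^{s+d})<\pi(\cF)$.
\end{theorem}

Call $F$ \emph{stable} if for every $\eta>0$ there is $\delta>0$ such that, for large $n$, any two $F$-free $s$-graphs with $n$ vertices and at least $(\pi(F)-\delta)\binom ns$ edges can be made isomorphic by changing at most $\eta n^s$ edges. A stable $F$ is $1$-compressible, since we may take $\mathcal C_n$ to be the at most $n!$ relabelings of one extremal $s$-graph. This gives the following answer to (i) for all stable hypergraphs.

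\begin{corollary}\label{CORO:stable}
Every stable $s$-graph $F$ with $\pi(F)>0$ satisfies $\pi(\hat F^{s+1})<\pi(F)$.
\end{corollary}

The corollary applies to all non-bipartite graphs~\cite{Sim68}, the Fano plane~\cite{FS05,KS05a}, the generalized triangle $F_5$~\cite{KM04}, and the expanded triangles~\cite{KS05b}. The last case is~\cite[Theorem~3.1]{HLZZZ25}.

One might expect the first inequality in~\eqref{equ:monotone} to be strict for every family of positive density. This is false, and both theorems are best possible.

\begin{theorem}\label{THM:sharp}
For all $1\le d\le s-1$ there is a $d$-compressible family $\cF$ of $s$-graphs with
\[
\pi(\hat\cF^{s+d-1})=\pi(\cF)=1/2 .
\]
In particular, for every $s\ge2$ there is a family $\cF$ of $s$-graphs with $\pi(\hat\cF^{2s-2})=\pi(\cF)=1/2$.
\end{theorem}

These families are infinite. Their finite subfamilies have densities arbitrarily close to $1/2$, so $2s-1$ cannot be lowered in Theorem~\ref{THM:main} even for finite families. For $s=3$, it cannot be lowered even for a single forbidden hypergraph.

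\begin{proposition}\label{PROP:single}
For every $\varepsilon>0$ there is a $3$-graph $F$ with $\frac14\le\pi(\hat F^4)\le\pi(F)\le\frac14+\varepsilon$.
\end{proposition}

Here is the idea behind the upper bounds. If $\pi(\hat\cF^{s+t})=\pi(\cF)$, then there is a limit hypergraph in which the link of almost every $t$-set is extremal for $\cF$. Its edges are determined by independent random labels attached to sets of vertices. Extremality of the links forces the edges to be determined by the labels of sets of size less than $s$. A perturbation argument shows that each edge is independent of the labels of all sets of size at most $t$. For $t=s-1$, these two facts contradict each other.

Section~\ref{SEC:prelim} collects the tools that we need. Theorems~\ref{THM:main} and~\ref{THM:compressible} are proved in Section~\ref{SEC:Proof}, and Theorem~\ref{THM:sharp} and Proposition~\ref{PROP:single} in Section~\ref{SEC:Constructions}. We close with some open problems in Section~\ref{SEC:Remarks}.

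\section{Preliminaries}\label{SEC:prelim}

The \emph{link} of a vertex set $C$ in an $r$-graph $\mathcal H$ is the $(r-|C|)$-graph $L_{\mathcal H}(C)\coloneqq\{A\setminus C\colon C\subseteq A\in\mathcal H\}$ on $V(\mathcal H)\setminus C$. Thus $\mathcal H$ is $\hat\cF^r$-free exactly when the links of all $(r-s)$-sets are $\cF$-free.

A \emph{homomorphism} between $r$-graphs is a map of vertex sets that sends edges to edges. Let $\tau(K,\mathcal H)$ be the probability that a uniformly random map $V(K)\to V(\mathcal H)$ is a homomorphism. The \emph{blow-up} $K(m)$ is obtained by replacing each vertex of $K$ with $m$ copies and each edge with a complete $r$-partite $r$-graph. The next lemma is a standard consequence of the theorem of Erd\H os~\cite{Erd64}; see~\cite[Section~2]{Kee11}.

\begin{lemma}\label{LEMMA:blowup}
For every $r$-graph $K$, integer $m\ge1$ and real $\gamma>0$, every $r$-graph $\mathcal H$ with sufficiently many vertices and $\tau(K,\mathcal H)\ge\gamma$ contains $K(m)$.
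\end{lemma}

We also use the bounded differences inequality.

\begin{lemma}[\cite{McD89}]\label{LEMMA:McDiarmid}
Let $X$ be a function of finitely many independent random variables. Suppose that changing the $i$-th variable changes $X$ by at most $b_i$. Then $\PP[X\le\E X-x]\le\exp(-2x^2/\sum_ib_i^2)$ for all $x>0$.
\end{lemma}

Let $\cP(V)$ be the set of nonempty subsets of a finite set $V$. A \emph{labeling} of $V$ is a vector $u=(u_T)_{T\in\cP(V)}\in[0,1]^{\cP(V)}$. Unless stated otherwise, the labels $u_T$ are independent and uniformly distributed.

Fix an $r$-set $Q$. An \emph{$r$-uniform hypergraphon} is a measurable function $f\colon[0,1]^{\cP(Q)}\to\{0,1\}$ that is invariant under the action of the permutations of $Q$ on the coordinates. Given a labeling $u$ of $V$ and an $r$-set $A\subseteq V$, let $f_A(u)$ be the value of $f$ at $(u_T)_{T\in\cP(A)}$. Here $A$ is identified with $Q$ by any bijection, and the choice does not matter. We obtain a random $r$-graph
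\[
\mathbb H(V,f)\coloneqq\left\{A\in\tbinom Vr\colon f_A(u)=1\right\}.
\]

\begin{theorem}[Elek--Szegedy~\cite{ES12}]\label{THM:limit}
Every sequence of $r$-graphs $\mathcal H_i$ with $v(\mathcal H_i)\to\infty$ has a subsequence that converges to some $r$-uniform hypergraphon $f$, in the sense that along this subsequence
\[
\tau(K,\mathcal H_i)\to\PP\big[K\subseteq\mathbb H(V(K),f)\big]\qquad\text{for every $r$-graph $K$.}
\]
\end{theorem}

Let $w_0\equiv1,w_1,w_2,\dots$ be the Walsh functions. They take the values $\pm1$ and form an orthonormal basis of $L^2[0,1]$. An \emph{index} is a map $\alpha\colon\cP(Q)\to\{0,1,2,\dots\}$, and its support is $\supp\alpha\coloneqq\{T\colon\alpha(T)\ne0\}$. The \emph{order} of a nonzero index is the largest size of a set in its support. Put
\[
w_\alpha(u)\coloneqq\prod_{T\in\cP(Q)}w_{\alpha(T)}(u_T)\qquad\text{and}\qquad c_\alpha\coloneqq\E[fw_\alpha].
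\]
The functions $w_\alpha$ form an orthonormal basis of $L^2([0,1]^{\cP(Q)})$. Since $f$ is symmetric,
\begin{align}\label{equ:symmetry}
c_{\alpha\circ\sigma}=c_\alpha\qquad\text{for every permutation $\sigma$ of $Q$,}
\end{align}
where $(\alpha\circ\sigma)(T)=\alpha(\sigma(T))$.

\section{Proofs of Theorems~\ref{THM:main} and~\ref{THM:compressible}}\label{SEC:Proof}

Throughout this section, $s\ge2$ and $t\ge1$ are integers and $r=s+t$. We fix a $t$-set $C$ that contains no integers, and we take $Q=C\cup[s]$.

\subsection{Reduction}\label{SUBSEC:Reduction}

Let $f$ be an $r$-uniform hypergraphon and let $n\ge s$. Denote by $\mathbb G_n$ the link of $C$ in $\mathbb H(C\cup[n],f)$. This is a random $s$-graph on $[n]$. We call $f$ \emph{tight} if, with $p=\E f$,
\begin{align}\label{equ:tight}
|\mathbb G_n|\le\frac{pn^s}{s!}\qquad\text{almost surely, for every $n\ge s$.}
\end{align}
Since $\E|\mathbb G_n|=p\binom ns$, this says that no outcome is much denser than the average one.

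\begin{lemma}\label{LEMMA:tight}
Let $\cF_1,\cF_2,\dots$ be families of $s$-graphs such that $\pi(\cF_i)$ and $\pi(\hat\cF_i^r)$ both tend to $p$. Then there is a tight hypergraphon $f$ with $\E f=p$. If all the $\cF_i$ are equal to one family $\cF$, then we may also require that $\mathbb G_n$ is almost surely $\cF$-free for every $n$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:tight}]
For an $s$-graph $G$, put $\lambda(G)\coloneqq s!\,|G|/v(G)^s$. This is the limit of the edge density of $G(m)$ as $m\to\infty$. So if $\lambda(G)>\pi(\cF_i)$, then some blow-up of $G$ contains a member of $\cF_i$, and some blow-up of $\hat G^r$ contains a member of $\hat\cF_i^r$. By Lemma~\ref{LEMMA:blowup}, we can therefore choose an $\hat\cF_i^r$-free $r$-graph $\mathcal H_i$ on at least $i$ vertices such that
\begin{itemize}
\item the edge density of $\mathcal H_i$ is within $1/i$ of $\pi(\hat\cF_i^r)$, and
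\item $\tau(\hat G^r,\mathcal H_i)\le1/i$ for every $s$-graph $G$ with $v(G)\le i$ and $\lambda(G)>\pi(\cF_i)$.
\end{itemize}
Pass to a subsequence that converges to a hypergraphon $f$, using Theorem~\ref{THM:limit}. Taking $K$ to be a single edge gives $\E f=p$. For every $s$-graph $G$ on $[n]$ we have
\[
\PP[G\subseteq\mathbb G_n]=\lim_{i}\tau(\hat G^r,\mathcal H_i).
\]
If $\lambda(G)>p$, then $\lambda(G)>\pi(\cF_i)$ for large $i$, so this limit is zero. This proves~\eqref{equ:tight}.

Suppose that $\cF_i=\cF$ for all $i$ and that $G$ is not $\cF$-free. Then no homomorphism from $\hat G^r$ to $\mathcal H_i$ is injective. Since $v(\mathcal H_i)\to\infty$, the limit is again zero.
\end{proof}

The two theorems follow from the next two lemmas, which deal with indices of large and of small order.

\begin{lemma}\label{LEMMA:large}
Let $f$ be a tight hypergraphon.
\begin{enumerate}[label=(\roman*)]
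\item\label{LEMMA:large-a} We have $c_\alpha=0$ for every index $\alpha$ of order at least $s$.
\item\label{LEMMA:large-b} Let $1\le d\le s-1$. Suppose that $\cF$ is $d$-compressible, that $\pi(\cF)=\E f$, and that $\mathbb G_n$ is almost surely $\cF$-free for every $n$. Then $c_\alpha=0$ for every index $\alpha$ of order greater than $d$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{LEMMA:small}
Let $f$ be a tight hypergraphon. Then $c_\alpha=0$ for every nonzero index $\alpha$ of order at most $t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Take $t=s-1$, and suppose that the theorem fails for some $\rho$. By~\eqref{equ:monotone} and compactness, there are families $\cF_i$ such that $\pi(\cF_i)$ and $\pi(\hat\cF_i^{2s-1})$ tend to the same limit $p\in[\rho,1-\rho]$. Let $f$ be given by Lemma~\ref{LEMMA:tight}. By Lemma~\ref{LEMMA:large}~\ref{LEMMA:large-a} and Lemma~\ref{LEMMA:small}, we have $c_\alpha=0$ for every $\alpha\ne0$. Hence $f=p$ almost everywhere. This is impossible, because $f$ takes only the values $0$ and $1$.
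\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:compressible}]
Take $t=d$, and suppose that $\pi(\hat\cF^{s+d})=\pi(\cF)=p$. Then $0<p<1$. Apply Lemma~\ref{LEMMA:tight} with $\cF_i=\cF$ for all $i$. By Lemma~\ref{LEMMA:large}~\ref{LEMMA:large-b} and Lemma~\ref{LEMMA:small}, the resulting hypergraphon equals $p$ almost everywhere, which is again impossible.
\end{proof}

\subsection{Proof of Lemma~\ref{LEMMA:large}}\label{SUBSEC:large}

Part~\ref{LEMMA:large-a} is a limit form of a fact familiar from the regularity method (compare~\cite{NRS06}): a part of an extremal hypergraph that looks random at the top level can be filled in completely.

\begin{proof}[Proof of Lemma~\ref{LEMMA:large}]
Put $p=\E f$. In part~\ref{LEMMA:large-a}, put $d=s-1$. Let $\mathcal B$ be the $\sigma$-algebra generated by the labels $u_T$ with $T\in\cP(C\cup[n])$ and $|T\cap[n]|\le d$. For $Y\in\binom{[n]}s$, let
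\[
g_Y\coloneqq\PP[Y\in\mathbb G_n\mid\mathcal B].
\]
Each $g_Y$ has the same distribution as $g\coloneqq g_{[s]}=\E[f\mid\mathcal B]$, and $g$ does not depend on $n$.

It suffices to show that $g\in\{0,1\}$ almost surely. Indeed, in that case $f=g$ almost surely, so $c_\alpha=0$ whenever $\supp\alpha$ contains a set $T$ with $|T\cap[s]|>d$. As $d+1\le s$, every subset of $Q$ of size greater than $d$ is mapped to such a set by some permutation of $Q$. The lemma then follows from~\eqref{equ:symmetry}.

For $Z\subseteq[n]$ with $d<|Z|\le s$, put $U_Z\coloneqq(u_{W\cup Z})_{W\subseteq C}$. These vectors are independent of each other and of $\mathcal B$. Given $\mathcal B$, the event $Y\in\mathbb G_n$ depends only on the $U_Z$ with $Z\subseteq Y$.

We first prove~\ref{LEMMA:large-a}. Here the event $Y\in\mathbb G_n$ depends only on $U_Y$, so these events are conditionally independent given $\mathcal B$. Let $G^+\coloneqq\{Y\colon g_Y>0\}$. Then
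\[
\PP[\mathbb G_n=G^+\mid\mathcal B]=\prod_{Y\in G^+}g_Y>0 .
\]
Hence~\eqref{equ:tight} implies that $|G^+|\le pn^s/s!$ almost surely. Taking expectations and letting $n\to\infty$, we obtain $\PP[g>0]\le p=\E g$. Since $0\le g\le1$, this forces $g\in\{0,1\}$ almost surely.

Next we prove~\ref{LEMMA:large-b}. Fix $\eta>0$, and let $\delta$ and $\mathcal C_n$ be as in the definition of compressibility. The random variable $pn^s/s!-|\mathbb G_n|$ is nonnegative and has mean $O(n^{s-1})$. By Markov's inequality, $|\mathbb G_n|\ge(p-\delta)\binom ns$ with probability $1-o(1)$. So, with probability $1-o(1)$,
\begin{align}\label{equ:close}
\min_{G'\in\mathcal C_n}|\mathbb G_n\triangle G'|\le\eta n^s .
\end{align}

Put $M\coloneqq\sum_Y\min\{g_Y,1-g_Y\}$. For every $G'\in\mathcal C_n$ we have $\E\big[|\mathbb G_n\triangle G'|\bigm|\mathcal B\big]\ge M$. Changing $U_Z$ changes $|\mathbb G_n\triangle G'|$ by at most $n^{s-|Z|}$, and
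\[
\sum_Zn^{2(s-|Z|)}\le\sum_{j=d+1}^sn^{2s-j}\le sn^{2s-d-1}.
\]
Lemma~\ref{LEMMA:McDiarmid} therefore gives
\[
\PP\big[|\mathbb G_n\triangle G'|\le M-\eta n^s\bigm|\mathcal B\big]\le\exp\left(-2\eta^2n^{d+1}/s\right).
\]
Since $\log|\mathcal C_n|=o(n^{d+1})$, a union bound and~\eqref{equ:close} show that $M\le2\eta n^s$ with probability $1-o(1)$. We always have $M\le n^s$, so
\[
\binom ns\,\E\min\{g,1-g\}=\E M\le(2\eta+o(1))n^s .
\]
Letting $n\to\infty$ and then $\eta\to0$, we conclude that $\min\{g,1-g\}=0$ almost surely.
\end{proof}

\subsection{Proof of Lemma~\ref{LEMMA:small}}\label{SUBSEC:small}

Condition~\eqref{equ:tight} survives every absolutely continuous change of the distribution of the labels. We exploit this by a small perturbation, in the spirit of the optimality conditions for Lagrangians and of Razborov's differential method~\cite{Raz07}. The leading term of the resulting change in density is nonpositive. The point is that it also has mean zero over the labels inside $C$.

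\begin{proof}[Proof of Lemma~\ref{LEMMA:small}]
Put $p=\E f$. Call an index \emph{small} if it is nonzero and has order at most $t$. For an index $\beta$, let $\out(\beta)$ be the number of sets in $\supp\beta$ that are not contained in $C$. Suppose that the lemma is false. Among the small indices $\alpha$ with $c_\alpha\ne0$, fix one for which $k\coloneqq\out(\alpha)$ is least.

\begin{claim}\label{CLAIM:inside}
If $\beta$ is small, $c_\beta\ne0$ and $\out(\beta)=k$, then $\supp\beta$ contains a subset of $C$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:inside}]
Otherwise $|\supp\beta|=k$. Pick $T\in\supp\beta$. Since $|T|\le t=|C|$, there is a permutation $\sigma$ of $Q$ with $\sigma^{-1}(T)\subseteq C$. The index $\beta\circ\sigma$ is small and satisfies $\out(\beta\circ\sigma)\le k-1$. By~\eqref{equ:symmetry} its coefficient is nonzero, contrary to the choice of $k$.
\end{proof}

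We now define the perturbation. Fix a probability vector $a=(a_1,\dots,a_s)$ and a real number $0<x\le1$. Choose a random map $\kappa\colon[n]\to[s]$ whose values are independent with distribution $a$. Extend $\kappa$ by the identity on $C$. A set $T\in\cP(C\cup[n])$ is \emph{active} if
\[
T\not\subseteq C,\qquad\kappa\text{ is injective on }T,\qquad\text{and}\qquad\kappa(T)\in\supp\alpha .
\]
Every active set has size at most $t$. Given $\kappa$, choose the labels independently. The label of an active set $T$ has probability density $1+xw_{\alpha(\kappa(T))}$, and all other labels are uniform. Form $\mathbb G_n$ from these labels as before.

Write $\mathbf z\coloneqq(u_T)_{T\in\cP(C)}$ for the labels inside $C$. They are uniform and independent of $\kappa$ and of all other labels. By symmetry, the conditional probability of $Y\in\mathbb G_n$ given $\mathbf z$ is the same for every $Y\in\binom{[n]}s$. It equals
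\[
\Phi(x,a,\mathbf z)\coloneqq\sum_{\kappa\colon[s]\to[s]}a_\kappa\,\E\Big[f(u)\prod_{T\in\mathcal A(\kappa)}\big(1+xw_{\alpha(\kappa(T))}(u_T)\big)\Bigm|\mathbf z\Big].
\]
Here $a_\kappa\coloneqq\prod_{i=1}^sa_{\kappa(i)}$, the family $\mathcal A(\kappa)$ consists of the active subsets of $Q$, and $\E$ refers to the uniform labeling of $Q$. Note that $\Phi$ does not depend on $n$.

\begin{claim}\label{CLAIM:bound}
For almost every $\mathbf z$, we have $\Phi(x,a,\mathbf z)\le p$ for all $x$ and $a$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:bound}]
By~\eqref{equ:tight} and Fubini's theorem, almost every $\mathbf z$ has the following property. For every $n$, the values of the remaining labels for which $|\mathbb G_n|>pn^s/s!$ form a set of Lebesgue measure zero. The perturbed distribution of these labels is absolutely continuous, so it also gives this set probability zero. Hence $\Phi(x,a,\mathbf z)\binom ns\le pn^s/s!$. Now let $n\to\infty$.
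\end{proof}

Each product in the definition of $\Phi$ has conditional mean $1$, and $\sum_\kappa a_\kappa=1$. Expanding the products, we obtain a finite sum
\begin{align}\label{equ:expansion}
\Phi(x,a,\mathbf z)-p=\sum_{j\ge0}x^j\,\Psi_j(a,\mathbf z),
\end{align}
where
\[
\Psi_j(a,\mathbf z)\coloneqq\sum_{\kappa\colon[s]\to[s]}a_\kappa\sum_{\substack{\mathcal S\subseteq\mathcal A(\kappa)\\|\mathcal S|=j}}\E\Big[(f(u)-p)\prod_{T\in\mathcal S}w_{\alpha(\kappa(T))}(u_T)\Bigm|\mathbf z\Big].
\]
We compute the Walsh coefficients of $\Psi_j(a,\cdot)$. Let $\gamma$ be an index with $\supp\gamma\subseteq\cP(C)$, so that $w_\gamma$ is a function of $\mathbf z$. Let $\beta(\kappa,\mathcal S,\gamma)$ be the index that agrees with $\gamma$ on $\cP(C)$, takes the value $\alpha(\kappa(T))$ at each $T\in\mathcal S$, and is zero elsewhere. Then
\begin{align}\label{equ:coefficients}
\E\big[\Psi_j(a,\mathbf z)\,w_\gamma\big]=\sum_{\kappa\colon[s]\to[s]}a_\kappa\sum_{\substack{\mathcal S\subseteq\mathcal A(\kappa)\\|\mathcal S|=j}}\E\big[(f-p)\,w_{\beta(\kappa,\mathcal S,\gamma)}\big].
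\end{align}
Each index $\beta=\beta(\kappa,\mathcal S,\gamma)$ in this sum satisfies $\out(\beta)=j$. Either $\beta=0$ and the corresponding expectation is zero, or $\beta$ is small and the expectation is $c_\beta$.

\begin{claim}\label{CLAIM:vanish}
For every probability vector $a$, we have $\Psi_k(a,\mathbf z)=0$ for almost every $\mathbf z$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:vanish}]
If $j<k$, then every term of~\eqref{equ:coefficients} vanishes by the choice of $k$. Thus $\Psi_j(a,\cdot)=0$ almost everywhere for all $j<k$. Divide~\eqref{equ:expansion} by $x^k$ and let $x\to0$. By Claim~\ref{CLAIM:bound}, we get $\Psi_k(a,\cdot)\le0$ almost everywhere.

On the other hand, take $j=k$ and $\gamma=0$ in~\eqref{equ:coefficients}. No index in the sum has a subset of $C$ in its support, so every term vanishes by Claim~\ref{CLAIM:inside}. Hence $\Psi_k(a,\cdot)$ has mean zero. A nonpositive function with mean zero vanishes almost everywhere.
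\end{proof}

Finally, take $j=k$ in~\eqref{equ:coefficients}, and let $\gamma$ be the index that agrees with $\alpha$ on $\cP(C)$ and is zero elsewhere. The right-hand side is a homogeneous polynomial of degree $s$ in $a_1,\dots,a_s$. By Claim~\ref{CLAIM:vanish} it vanishes at every probability vector, so it is the zero polynomial.

The monomial $a_1\cdots a_s$ arises exactly from the $s!$ bijections $\kappa\colon[s]\to[s]$. For such a $\kappa$, the family $\mathcal A(\kappa)$ consists of the preimages of the $k$ sets in $\supp\alpha$ that are not contained in $C$. So the only choice for $\mathcal S$ is $\mathcal A(\kappa)$, and $\beta(\kappa,\mathcal S,\gamma)=\alpha\circ\kappa$. By~\eqref{equ:symmetry}, the coefficient of $a_1\cdots a_s$ is $s!\,c_\alpha\ne0$. This contradiction proves Lemma~\ref{LEMMA:small}.
\end{proof}

\section{Constructions}\label{SEC:Constructions}

\subsection{Proof of Theorem~\ref{THM:sharp}}\label{SUBSEC:sharp}

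The construction records the parity of an octahedron, as in the theory of quasirandom hypergraphs~\cite{CG90}, and uses a linear order to select one octahedron inside each $r$-set. For $d=2$ and $s=3$, the link of the least vertex is an instance of R\"odl's tetrahedron-free construction~\cite{Rod86}.

\begin{proof}[Proof of Theorem~\ref{THM:sharp}]
Put $r=s+d-1$, so that $r\ge2d$. Let $V$ be a linearly ordered finite set, and let $\varphi\colon\binom Vd\to\mathbb F_2$ be any map. For an $r$-set $A=\{a_1<\dots<a_r\}\subseteq V$, define
\[
P_i(A)\coloneqq\{a_{2i-1},a_{2i}\}\quad(i\in[d])\qquad\text{and}\qquad\omega(A)\coloneqq\sum_{x_1\in P_1(A)}\cdots\sum_{x_d\in P_d(A)}\varphi(\{x_1,\dots,x_d\}).
\]
Let $\mathcal H_\varphi$ consist of the $r$-sets $A$ with $\omega(A)=1$.

\begin{claim}\label{CLAIM:link}
Let $C\subseteq V$ with $|C|=d-1$, and let $n=|V\setminus C|$. Then
\[
|L_{\mathcal H_\varphi}(C)|\le\frac12\binom ns+\frac{dn}4\binom n{s-2}.
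\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:link}]
Consider an $r$-set $A$ containing $C$. Since $|C|<d$, there is a least $i\in[d]$ such that $P_i(A)\cap C=\emptyset$. Put $R\coloneqq A\setminus P_i(A)$, and call $(i,R)$ the \emph{type} of $A$. As $C\subseteq R$ and $|R\setminus C|=s-2$, there are at most $d\binom n{s-2}$ types.

Fix a type $(i,R)$ that occurs. Let $I$ be the set of vertices in $V\setminus R$ that are greater than exactly $2i-2$ elements of $R$. Every set of type $(i,R)$ has the form $A=R\cup\{x,y\}$ with $\{x,y\}\in\binom I2$. Conversely, every set of this form has $P_i(A)=\{x,y\}$, and its pairs $P_j(A)$ with $j\ne i$ do not depend on $x$ and $y$. In particular, it has type $(i,R)$. Moreover, $\omega(A)=h(x)+h(y)$, where
\[
h(x)\coloneqq\sum_{x_j\in P_j(A)\ (j\ne i)}\varphi\big(\{x\}\cup\{x_j\colon j\ne i\}\big)
\]
depends only on $x$ and the type. So the pairs $\{x,y\}$ that give edges form a bipartite graph on $I$. Their number is at most $|I|^2/4\le\frac12\binom{|I|}2+\frac n4$. The numbers $\binom{|I|}2$ add up to $\binom ns$ over all types, and the claim follows.
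\end{proof}

Let $\mathcal G$ be the class of $s$-graphs that are isomorphic to a subgraph of $L_{\mathcal H_\varphi}(C)$ for some $V$, some $\varphi$ and some $(d-1)$-set $C$. Let $\cF$ consist of all $s$-graphs outside $\mathcal G$. Since $\mathcal G$ is closed under taking subgraphs, an $s$-graph is $\cF$-free if and only if it lies in $\mathcal G$.

Let $\mathcal C_n$ be the collection of all links $L_{\mathcal H_\varphi}(C)$ with $V=[n]\cup C$, where $C$ is a fixed $(d-1)$-set and the order on $V$ and the map $\varphi$ are arbitrary. Whether $A\in\mathcal H_\varphi$ depends only on the restrictions of the order and of $\varphi$ to $A$. Hence every $\cF$-free $s$-graph on $[n]$ is a subgraph of a member of $\mathcal C_n$. Claim~\ref{CLAIM:link} now gives $\pi(\cF)\le1/2$.

Every $\mathcal H_\varphi$ is $\hat\cF^r$-free by the definition of $\cF$. If $\varphi$ is uniformly random, then each $r$-set is an edge with probability $1/2$. So $\pi(\hat\cF^r)\ge1/2$, and~\eqref{equ:monotone} gives $\pi(\hat\cF^r)=\pi(\cF)=1/2$.

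It remains to check compressibility. We have $|\mathcal C_n|\le(n+d-1)!\,2^{\binom{n+d-1}d}$, so $\log|\mathcal C_n|=o(n^{d+1})$. Let $G$ be an $\cF$-free $s$-graph on $[n]$ with $|G|\ge(\frac12-\delta)\binom ns$, and choose $G'\in\mathcal C_n$ containing $G$. By Claim~\ref{CLAIM:link}, we have $|G\triangle G'|\le(\delta+o(1))\binom ns$. Thus $\cF$ is $d$-compressible.
\end{proof}

\subsection{Proof of Proposition~\ref{PROP:single}}\label{SUBSEC:single}

Call a $3$-graph \emph{orientable} if there is a tournament on its vertex set in which every edge spans a cyclic triangle. The obstructions to orientability used below are the bottles of Balogh--Luo~\cite{BL24}. The $4$-graph used below is Baber's construction; see Gunderson--Semeraro~\cite{GS17}.

\begin{proof}[Proof of Proposition~\ref{PROP:single}]
A tournament with out-degrees $d_1,\dots,d_N$ has $\binom N3-\sum_i\binom{d_i}2$ cyclic triangles. By convexity, this is at most $(\frac14+o(1))\binom N3$. Fix $N\ge3$ such that every orientable $3$-graph on $N$ vertices has at most $(\frac14+\varepsilon)\binom N3$ edges. Put $\ell=N^3$. Let $F$ have vertices $v_1,\dots,v_{3\ell}$ and edges $\{v_i,v_{i+1},v_{i+2}\}$ for $1\le i\le3\ell+1$, where
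\[
(v_{3\ell+1},v_{3\ell+2},v_{3\ell+3})\coloneqq(v_2,v_1,v_3).
\]
This $3$-graph is not orientable. Otherwise, after reversing the tournament if necessary, we have $v_1\to v_2$. Then $v_i\to v_{i+1}$ for all $i$ by induction, and $i=3\ell+1$ gives $v_2\to v_1$.

\begin{claim}\label{CLAIM:bottle}
There is a homomorphism from $F$ to every non-orientable $3$-graph $K$ on $N$ vertices.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:bottle}]
Let $\Gamma$ be the graph whose vertices are the ordered edges $(x,y,z)$ of $K$, two of them being adjacent if they differ in exactly one coordinate. The symmetric group $S_3$ acts on $\Gamma$ by permuting coordinates, and hence it acts on the components of $\Gamma$.

Suppose that no transposition fixes a component. Then we can give the components signs that are preserved by even permutations and reversed by odd ones. Orient $x\to y$ whenever some $(x,y,z)$ lies in a positive component. This is consistent, since all ordered edges beginning with $(x,y)$ lie in one component. Orient the remaining pairs arbitrarily. Every edge of $K$ becomes a cyclic triangle, which is a contradiction.

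So some transposition fixes a component. All transpositions are conjugate, and therefore some $(x,y,z)$ is joined to $(y,x,z)$ by a path in $\Gamma$. This path has fewer than $\ell$ vertices. Repeat its last triple until there are $\ell+1$ triples, and concatenate them. Any three consecutive terms of the resulting sequence form an edge of $K$. Mapping $v_i$ to the $i$-th term gives the required homomorphism.
\end{proof}

By Claim~\ref{CLAIM:bottle} and Lemma~\ref{LEMMA:blowup}, all but $o(n^N)$ of the $N$-sets in an $F$-free $3$-graph on $n$ vertices induce orientable $3$-graphs. Averaging over the $N$-sets gives $\pi(F)\le\frac14+\varepsilon$.

For the lower bound, choose signs $\theta_{xy}=-\theta_{yx}\in\{\pm1\}$ independently and uniformly for the pairs in $[n]$. Let $\mathcal H$ consist of the $4$-sets $\{a,b,c,e\}$ with
\[
\theta_{ab}\theta_{ce}=\theta_{ac}\theta_{eb}=\theta_{ae}\theta_{bc}.
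\]
The sum of these three products is a Pfaffian, so the condition does not depend on the order of the four vertices. It holds with probability $1/4$. Fix $a$, and consider the tournament on $[n]\setminus\{a\}$ given by the signs $\theta'_{xy}\coloneqq\theta_{ax}\theta_{ay}\theta_{xy}$. After multiplication by $\theta_{ab}\theta_{ac}\theta_{ae}$, the condition becomes $\theta'_{ce}=\theta'_{eb}=\theta'_{bc}$. Thus every vertex link of $\mathcal H$ is orientable, and hence $F$-free. It follows that $\pi(\hat F^4)\ge1/4$.
\end{proof}

\section{Concluding remarks}\label{SEC:Remarks}

Theorems~\ref{THM:main} and~\ref{THM:sharp} determine the longest possible run of equalities at the start of~\eqref{equ:monotone} for families of positive density: it has length exactly $s-2$. For a single forbidden hypergraph we have obtained only the approximate equality of Proposition~\ref{PROP:single}, so the following part of question~(i) remains open. By Theorem~\ref{THM:compressible}, an example cannot be $1$-compressible.

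\begin{problem}\label{PROB:single}
Is there a single $s$-graph $F$ with $\pi(\hat F^{s+1})=\pi(F)>0$? In particular, does the $3$-graph $F$ of Section~\ref{SUBSEC:single} have Tur\'an density exactly $1/4$ when $\ell$ is large?
\end{problem}

The constant $\varepsilon$ in Theorem~\ref{THM:main} comes from a compactness argument, and the proof gives no bound on it. For $s=2$, an explicit gap follows from~\cite{HHLZZ26}.

\begin{problem}\label{PROB:gap}
For fixed $s$, can $\varepsilon$ in Theorem~\ref{THM:main} be taken to be polynomial in $\rho$?
\end{problem}

Finally, for a fixed $F$ of positive density, we have shown that $\pi(\hat F^r)$ drops at least once between $r$ and $2r-1$. Our methods do not determine its limit, which is the third question of~\cite[Problem~4.2]{HLZZZ25}. They also leave the following question open.

\begin{problem}\label{PROB:eventually}
Let $F$ be an $s$-graph with $\pi(F)>0$. Is $\pi(\hat F^{r+1})<\pi(\hat F^r)$ for all sufficiently large $r$?
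\end{problem}

\end{document}
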